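\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\inv}{^{-1}}

\begin{document}

\title[Zappa-Sz\'ep products and left translations]{On representations of Zappa-Sz\'ep products and left translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L05, 46L55}
\keywords{Left cancellative small categories, Zappa-Sz\'ep products, self-similarity, invariant kernels, Toeplitz algebras, Cuntz-Krieger algebras}

\begin{abstract}
We give a short proof of a theorem of B\'edos, Kaliszewski, Quigg and Spielberg. It identifies the nondegenerate representations of the Zappa-Sz\'ep product of a finitely aligned left cancellative small category and a group with compatible pairs of representations of the two factors, and it matches the covariant representations on the two sides. The group acts on the product by left translation, and this action preserves the kernel $R_x^*R_y$ of every representation $R$. The unitaries come directly from this invariance, and the strictly convergent series originally used to construct them follows as a consequence.
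\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A category system consists of a small category $\CC$, an action of a group $G$ on its set of morphisms, and a cocycle $\varphi$ describing how the action passes through a product. The data combine into a single category, the Zappa-Sz\'ep product $\DD=\CC\rtimes^\varphi G$ \cite{Brin, BKQS}. When $\CC$ is left cancellative and finitely aligned, so is $\DD$, and Spielberg's theory \cite{Spi14, Spi20} provides both categories with Toeplitz and Cuntz-Krieger algebras.

The main theorem of B\'edos, Kaliszewski, Quigg and Spielberg \cite[Theorem~5.2 and Corollary~5.5]{BKQS} relates the two representation theories. Nondegenerate representations $R$ of $\DD$ in a $C^*$-algebra $B$ correspond bijectively to pairs $(T,U)$, where $T$ is a nondegenerate representation of $\CC$ in $B$ and $U$ is a unitary representation of $G$ in $M(B)$ with $U_gT_\alpha=T_{g\alpha}U_{\varphi(g,\alpha)}$. Moreover, $R$ is covariant exactly when $T$ is. This is the basis of their description of the algebras of Exel and Pardo \cite{EP} as algebras of categories. A version for right LCM monoids had been obtained earlier by Brownlowe, Ramagge, Robertson and Whittaker \cite[Theorem~4.3]{BRRW}.

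The difficulty in the general case is that $\DD$ need not contain a copy of $G$. In its place there is an element $(v,g)$ for each vertex $v$ and each $g\in G$. The proof in \cite{BKQS}, which is the only one we know in this generality, defines $U_g$ as the series $\sum_v R_{(v,g)}$, shows that it converges strictly, and then establishes the properties of the sum.

Our starting point is that $G$ always acts on the \emph{set} $\DD$, by left translations $\lambda_g$, and that
\[
R_{\lambda_gx}^*R_{\lambda_gy}=R_x^*R_y\qquad(x,y\in\DD).
\]
Hence the rule $U_gR_x=R_{\lambda_gx}$ defines a unitary. The group law for $U$ is that of $\lambda$, and the commutation relation with $T$ comes from the defining rule at $x=(\alpha,1)$. The series is then the identity $\sum_vT_v=1$ multiplied by $U_g$. Passing from an invariant kernel to a unitary representation is a classical device, associated with Kolmogorov and Naimark; see \cite{Murphy, AG} for its Hilbert module forms. Our contribution is its use here and the resulting shorter proof.

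Section~\ref{prelim} fixes the definitions. In Section~\ref{translations} we use left translations to prove everything we need about the category $\DD$. Section~\ref{reps} contains the theorem (Theorem~\ref{main}), with no countability assumption and no restriction on the action, the cocycle or $B$. Beyond elementary $C^*$-algebra theory, the only result we quote is the description of $M(B)$ by adjointable operators. Section~\ref{final} compares the argument with earlier ones.

\section{Preliminaries}\label{prelim}

The terminology is that of \cite{BKQS}, which we cite by the numbering of the arXiv version dated December 2018.

\subsection*{Small categories}
We identify a small category $\CC$ with its set of morphisms, and the set $\CC^0$ of \emph{vertices} with the identity morphisms. The product $\alpha\beta$ exists precisely when $s(\alpha)=r(\beta)$. We write $\alpha\CC$ for the set of all such products with first factor $\alpha$, and $F\CC=\bigcup_{\alpha\in F}\alpha\CC$ for $F\subseteq\CC$.

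The category is \emph{left cancellative} if each map $\beta\mapsto\alpha\beta$ is injective. It is \emph{finitely aligned} if each set $\alpha\CC\cap\beta\CC$ has the form $F\CC$ with $F$ finite, possibly empty. A set $F\subseteq v\CC$ is \emph{exhaustive at} the vertex $v$ if $\alpha\CC$ meets $F\CC$ for every $\alpha\in v\CC$. From now on $\CC$ is left cancellative and finitely aligned.

\subsection*{Representations}
Let $B$ be a $C^*$-algebra. Joins of projections are taken in $B^{**}$, and the empty join is $0$.

\begin{defn}\label{rep}
A map $T\colon\CC\to B$ is a \emph{representation} if
\begin{itemize}
\item[(R1)] $T_\alpha^*T_\alpha=T_{s(\alpha)}$ for all $\alpha$;
\item[(R2)] $T_\alpha T_\beta=T_{\alpha\beta}$ whenever $s(\alpha)=r(\beta)$;
\item[(R3)] $T_\alpha T_\alpha^*T_\beta T_\beta^*=\bigvee_{\gamma\in F}T_\gamma T_\gamma^*$ whenever $F$ is finite and $\alpha\CC\cap\beta\CC=F\CC$.
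\end{itemize}
It is \emph{covariant} if also
\begin{itemize}
\item[(R4)] $T_v=\bigvee_{\gamma\in F}T_\gamma T_\gamma^*$ whenever $F$ is finite and exhaustive at $v$.
\end{itemize}
It is \emph{nondegenerate} if $\sum_{v\in\CC^0}T_v=1$ strictly in $M(B)$.
\end{defn}

By (R1), each $T_v$ is a projection and each $T_\alpha$ is a partial isometry. In \cite[Definition~3.1]{BKQS}, relation (R3) is imposed only for an irredundant choice of $F$. This gives the same notion: (R2) implies $T_{\gamma\delta}T_{\gamma\delta}^*\le T_\gamma T_\gamma^*$, so the join depends only on $F\CC$ (compare \cite[Section~3.2]{MS}).

The case $F=\varnothing$ of (R3) gives $T_vT_w=0$ for distinct vertices. Since $T_\alpha=T_{r(\alpha)}T_\alpha=T_\alpha T_{s(\alpha)}$, it follows that
\begin{equation}\label{zero}
T_\alpha T_\beta=0\ \text{ if }s(\alpha)\ne r(\beta),
\qquad
T_\alpha^*T_\beta=0\ \text{ if }r(\alpha)\ne r(\beta).
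\end{equation}

\subsection*{Multipliers}
The algebra $M(B)$, acting by left multiplication, is the algebra of adjointable operators on the Hilbert $B$-module $B$ with inner product $a^*b$ \cite[Chapter~2]{Lance}. In particular, a linear bijection $u$ of $B$ with $u(a)^*u(b)=a^*b$ for all $a,b$ is a unitary in $M(B)$, since $u\inv$ is an adjoint for it.

\subsection*{Cocycles}
Let a group $G$ act on the set $\CC$ so that $r(g\alpha)=gr(\alpha)$ and $s(g\alpha)=gs(\alpha)$. Then $G$ preserves $\CC^0$, as $gv=r(gv)$.

\begin{defn}
Given $\varphi\colon G\times\CC\to G$, the triple $(\CC,G,\varphi)$ is a \emph{category system} if, for all $g,h\in G$, $v\in\CC^0$ and composable $\alpha,\beta\in\CC$,
\begin{itemize}
\item[(C0)] $\varphi(gh,\alpha)=\varphi(g,h\alpha)\varphi(h,\alpha)$;
\item[(C1)] $\varphi(g,v)=g$;
\item[(C2)] $\varphi(g,\alpha)s(\alpha)=gs(\alpha)$;
\item[(C3)] $g(\alpha\beta)=(g\alpha)(\varphi(g,\alpha)\beta)$;
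\item[(C4)] $\varphi(g,\alpha\beta)=\varphi(\varphi(g,\alpha),\beta)$.
\end{itemize}
\end{defn}

We fix such a system for the rest of the paper. Note that (C0) forces $\varphi(1,\alpha)=1$.

\section{Cocycles and left translations}\label{translations}

The \emph{Zappa-Sz\'ep product} $\DD=\CC\rtimes^\varphi G$ is the set $\CC\times G$ with vertices $(v,1)$, which we abbreviate to $v\in\CC^0$, and with
\begin{gather*}
r(\alpha,g)=r(\alpha),\qquad s(\alpha,g)=g\inv s(\alpha),\\
(\alpha,g)(\beta,h)=\bigl(\alpha(g\beta),\varphi(g,\beta)h\bigr)
\quad\text{if }s(\alpha,g)=r(\beta,h).
\end{gather*}
For $g\in G$ and $\alpha\in\CC$ define the \emph{left translations}
\[
\lambda_g(\beta,h)=\bigl(g\beta,\varphi(g,\beta)h\bigr),
\qquad
\tau_\alpha(\beta,h)=(\alpha\beta,h),
\]
the first on all of $\DD$ and the second where $r(\beta)=s(\alpha)$. By (C0), $\lambda$ is an action of $G$ on the set $\DD$, and $r(\lambda_gy)=gr(y)$. The product now reads
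\begin{equation}\label{product}
(\alpha,g)y=\tau_\alpha\lambda_gy,
\end{equation}
each side being defined exactly when the other is. Let $p\colon\DD\to\CC$ be the map $p(\alpha,g)=\alpha$.

The facts in the next proposition are known \cite[Section~4]{BKQS}. We derive them from \eqref{product}, so that nothing from that paper is assumed.

\begin{prop}\label{category}
$\DD$ is a finitely aligned left cancellative small category. For $x,y\in\DD$, $F\subseteq\DD$ and $v\in\CC^0$:
\begin{enumerate}
\item $x\DD\cap y\DD=F\DD$ if and only if $p(x)\CC\cap p(y)\CC=p(F)\CC$;
\item $F$ is exhaustive at $v$ in $\DD$ if and only if $p(F)$ is exhaustive at $v$ in $\CC$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\lambda_g\tau_\beta=\tau_{g\beta}\lambda_{\varphi(g,\beta)}$ as partial maps: the domains agree because $s(g\beta)=\varphi(g,\beta)s(\beta)$ by (C2), and the values agree by (C3) and (C4). Let $L_x=\tau_\alpha\lambda_g$ be left multiplication by $x=(\alpha,g)$. If $y=(\beta,h)$ and $s(x)=r(y)$, then
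\[
L_xL_y=\tau_\alpha\tau_{g\beta}\lambda_{\varphi(g,\beta)}\lambda_h=L_{xy}.
\]
Clearly $r(xy)=r(x)$, so comparing domains gives $s(xy)=s(y)$, and comparing values gives associativity. Also $r(x)x=x$, and $xs(x)=\tau_\alpha(s(\alpha),g)=x$ by (C1). Thus $\DD$ is a category.

As $\tau_\alpha$ is injective and $\lambda_g$ is bijective, $L_x$ is injective and has the same range as $\tau_\alpha$. So $\DD$ is left cancellative, and
\[
x\DD=p(x)\CC\times G.
\]
This formula gives (i) and (ii) at once, since $p$ maps $v\DD$ onto $v\CC$ and the map $X\mapsto X\times G$ on subsets of $\CC$ is injective and preserves unions and intersections. Finite alignment follows from (i), because every finite subset of $\CC$ is $p(F)$ for a finite $F$.
\end{proof}

\section{Representations of Zappa-Sz\'ep products}\label{reps}

\begin{defn}
A \emph{representation of $(\CC,G,\varphi)$} in $B$ consists of a nondegenerate representation $T\colon\CC\to B$ and a unitary representation $U\colon G\to M(B)$ satisfying
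\begin{equation}\label{commute}
U_gT_\alpha=T_{g\alpha}U_{\varphi(g,\alpha)}\qquad(g\in G,\ \alpha\in\CC).
\end{equation}
\end{defn}

\begin{lem}\label{kernel}
For every nondegenerate representation $R\colon\DD\to B$ there is a unitary representation $U\colon G\to M(B)$ such that $U_gR_x=R_{\lambda_gx}$ for all $g\in G$ and $x\in\DD$.
\end{lem}

\begin{proof}
We claim that
\begin{equation}\label{invariance}
R_{\lambda_gx}^*R_{\lambda_gy}=R_x^*R_y\qquad(x,y\in\DD).
\end{equation}
If $r(x)\ne r(y)$, both sides vanish by \eqref{zero}. If $r(x)=r(y)=v$, put $z=(gv,g)$. Then $s(z)=v$, and \eqref{product} gives $\lambda_gx=zx$ and $\lambda_gy=zy$. So the left side is $R_x^*R_z^*R_zR_y=R_x^*R_vR_y=R_x^*R_y$.

By nondegeneracy, the finite sums $\sum_iR_{x_i}b_i$ with $b_i\in B$ are dense in $B$. By \eqref{invariance}, the rule
\[
U_g\Bigl(\sum_iR_{x_i}b_i\Bigr)=\sum_iR_{\lambda_gx_i}b_i
\]
preserves inner products. It is therefore well defined and extends to a linear map of $B$ preserving inner products. Since $\lambda$ is an action, $U_gU_h=U_{gh}$ and $U_1=1$. Thus each $U_g$ is bijective, and so is a unitary in $M(B)$.
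\end{proof}

\begin{thm}[B\'edos, Kaliszewski, Quigg and Spielberg]\label{main}
Let $(\CC,G,\varphi)$ be a category system with $\CC$ finitely aligned and left cancellative, let $\DD=\CC\rtimes^\varphi G$, and let $B$ be a $C^*$-algebra. The formula
\begin{equation}\label{integrated}
R_{(\alpha,g)}=T_\alpha U_g
\end{equation}
defines a bijection $(T,U)\mapsto R$ from the representations of $(\CC,G,\varphi)$ in $B$ onto the nondegenerate representations of $\DD$ in $B$. Its inverse is given by
\begin{equation}\label{inverse}
T_\alpha=R_{(\alpha,1)},\qquad U_g=\sum_{v\in\CC^0}R_{(v,g)},
\end{equation}
with strict convergence in $M(B)$. Moreover, $R$ is covariant if and only if $T$ is covariant.
\end{thm}

\begin{proof}
We begin with an observation that serves for both directions. Suppose that \eqref{integrated} holds, where the $T_\alpha$ are partial isometries and $U$ is a unitary representation. Then
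\[
R_v=T_v\quad\text{and}\quad R_xR_x^*=T_{p(x)}T_{p(x)}^*\qquad(v\in\CC^0,\ x\in\DD).
\]
By Proposition~\ref{category}, applying $p$ turns each instance of (R3) or (R4) for $R$ into an instance for $T$, and the two are the same equation. Every instance for $T$ arises in this way, by lifting $\alpha$ to $(\alpha,1)$. Hence:
\begin{itemize}
\item[$(*)$] each of (R3), (R4) and nondegeneracy holds for $R$ if and only if it holds for $T$.
\end{itemize}

Let $(T,U)$ be a representation of the system, and define $R$ by \eqref{integrated}. For $x=(\alpha,g)$ and $y=(\beta,h)$ with $s(x)=r(y)$, relations \eqref{commute} and (C1) give
\begin{align*}
R_x^*R_x&=U_{g\inv}T_{s(\alpha)}U_g=T_{g\inv s(\alpha)}=R_{s(x)},\\
R_xR_y&=T_\alpha T_{g\beta}U_{\varphi(g,\beta)h}=R_{xy}.
\end{align*}
By $(*)$, $R$ is a nondegenerate representation, covariant exactly when $T$ is. The first formula in \eqref{inverse} is clear. The second, with its strict convergence, comes from multiplying $\sum_vT_v=1$ on the right by $U_g$. In particular, $(T,U)\mapsto R$ is injective.

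For surjectivity, let $R$ be a nondegenerate representation of $\DD$. Take $U$ from Lemma~\ref{kernel} and put $T_\alpha=R_{(\alpha,1)}$. Since $\alpha\mapsto(\alpha,1)$ preserves sources and products, $T$ satisfies (R1) and (R2). For every $y\in\DD$,
\[
T_\alpha U_gR_y=R_{(\alpha,1)}R_{\lambda_gy}=R_{(\alpha,g)}R_y,
\]
because by \eqref{product} and \eqref{zero} the last two terms both equal $R_{(\alpha,g)y}$ if that product is defined, and both vanish otherwise. As the sets $R_yB$ span a dense subspace of $B$, this proves \eqref{integrated}. So $T$ is a nondegenerate representation by $(*)$, and
\[
U_gT_\alpha=R_{\lambda_g(\alpha,1)}=R_{(g\alpha,\varphi(g,\alpha))}=T_{g\alpha}U_{\varphi(g,\alpha)}.\qedhere
\]
\end{proof}

\begin{rem}
Left cancellation and finite alignment play no part in the construction of $U$. For an arbitrary small category $\CC$, the same proof gives the bijection for nondegenerate maps satisfying (R1), (R2) and \eqref{zero}.
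\end{rem}

\section{Relationships with other proofs}\label{final}

\subsection*{The original proof}
To construct $U$, the proof of \cite[Theorem~5.2]{BKQS} bounds the partial sums of $\sum_vR_{(v,g)}$ through the orthogonality of both the range and the domain projections. It then shows that the series and its adjoint converge on a dense set, computes the products of the sum with $R_x$ on each side, checks the group law, and deduces unitarity because the sum is an invertible partial isometry. Here the identity \eqref{invariance} takes the place of that construction, and no convergence of a series has to be established beyond the hypothesis $\sum_vT_v=1$.

In \cite{BKQS}, relations (R3) and (R4) are verified separately in each direction. This relies on results about invertible morphisms and equivalence modulo them, namely Lemmas~2.3, 3.4, 3.5 and~4.15 and Proposition~4.13 there. Here the four verifications become the single statement $(*)$, and invertible morphisms are never used.

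\subsection*{Left translations}
The action $\lambda$ is not new. It is mentioned in \cite[Section~2]{BKQS} as an interpretation of the cocycle identity. Its linearization is the left action on Nekrashevych's bimodule \cite{Nek}; see also \cite[Proposition~3.1]{LRRW} and, for groupoids, \cite{KM} and \cite[Section~4]{BV}. In those constructions the operators act on a module built from the combinatorial data. In Lemma~\ref{kernel} they act on the target algebra of an arbitrary nondegenerate representation. Proving associativity by composing left multiplications, as in Proposition~\ref{category}, is in the spirit of van der Waerden's treatment of free products \cite{vdW}.

\subsection*{Principal right ideals}
The formula $x\DD=p(x)\CC\times G$ is contained in \cite[Proposition~4.13]{BKQS}, and for self-similar groups the corresponding order isomorphism is due to Lawson \cite{Lawson}. Mundey and Sims \cite[Section~3.2]{MS} use the coincidence of principal right ideals and of range projections, as we do in $(*)$, to compare two sets of relations for groupoid actions on higher-rank graphs. Other treatments of groupoid actions include \cite{OP}, and Exel, Pardo and Starling \cite{EPS} handle infinite graphs by taking partial isometries indexed by pairs of a group element and a vertex as generators. Lemma~\ref{kernel} supplies the passage from generators of this kind to a unitary representation of the group.

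\end{document}
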